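# Positive curvature, cohomogeneity one and minuscule weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Podestà and Verdiani, of compact even dimensional positively curved manifolds with a cohomogeneity one action of a non semisimple group. The normal direction to an orbit fixed by the center defines a weight, and positive curvature forces this weight to be minuscule. The proof is equivariant and does not assume simple connectivity. It also corrects two clauses of the original statement.

## 1. Introduction

Let a compact connected Lie group $G$ act isometrically on a compact connected Riemannian manifold $M$ with *cohomogeneity one*, that is, with hypersurfaces as principal orbits. We recall the standard description of such actions ([AA], [GWZ, §1]).

If some orbit is not principal, then exactly two orbits $B,B'$ are not principal. Let $L$ be their distance. A unit speed geodesic $\gamma$ leaving $B$ orthogonally is orthogonal to all orbits, and meets $B$ and $B'$ at the even and odd multiples of $L$ respectively. All its other points have the same stabilizer $K$. The stabilizers $H$ of $\gamma(0)$ and $H'$ of $\gamma(L)$ act transitively, with isotropy group $K$, on the unit spheres of the normal spaces $V$ and $V'$ to $B$ and $B'$. The triple $(H,K,H')$ determines $M$ up to equivariant diffeomorphism.

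Podestà and Verdiani [PV, Theorem 3.1] showed that $M$ is diffeomorphic to a rank one symmetric space if it is even dimensional and positively curved and $G$ is not semisimple. Their proof goes through Wallach's list of positively curved homogeneous spaces [Wa]. It also uses theorems of Grove–Searle, Hsiang–Kleiner and Frankel.

Verdiani [V1], [V2] then treated semisimple groups. Grove, Wilking and Ziller gave a shorter proof of the whole even dimensional classification [GWZ, §14], and Wulle [Wu] extended it to quasipositive curvature. These two papers prove more than we do, and rest on a large apparatus. It includes bounds on the Weyl group, the classification of fixed point homogeneous manifolds [GS], Wilking's chain theorem [Wi], and the classification of cohomogeneity one actions on cohomology spheres and projective spaces.

Our aim is to prove the theorem of [PV] without any of these tools. Besides the facts above, we use Berger's theorem on zeros of Killing fields and two classical lists: the groups transitive on spheres and the minuscule weights. In §2, which involves no curvature, we attach a weight $\lambda$ to $\gamma$. In §3 the Jacobi equation shows that every root of $G$ is a root of one of three stabilizers. Then either the triple is visibly that of a sphere or a projective space, or $\lambda$ is a minuscule weight of a simple group and the triple can be read off from it.

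Several ingredients come from earlier work. The orbit fixed by the center and the concavity argument are in [PV, Lemmas 3.3 and 3.5]. Our Lemma 3.2 is a special case of linear primitivity [GWZ, Lemma 2.2], which is combined with a central geodesic symmetry in [Wu, §2]. The actions in Lemmas 3.3 and 3.4 are fixed point homogeneous, hence known from [GS] (see also [AP]), but we identify them directly. The step that appears to be new is the use of the minuscule weight.

The main result is Theorem 3.1. The statement in the arXiv version of [PV] has two further clauses: that the semisimple part of $G$ always has cohomogeneity one, and that the Cayley plane does not occur. Neither holds as written. The first fails for $U(1)\times SO(2n-1)$ acting on $S^{2n}$. The second fails for $Sp(3)\cdot U(1)\subset F_4$, which belongs to case (4) of Wallach's list, left untreated in that version. Theorem 3.1 determines all the exceptions to both clauses.

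## 2. Orbits fixed by the center

In this section $G$ is not semisimple and acts effectively, and we assume that a maximal torus $T$ fixes a point $p$. We write $Z$ for the identity component of the center, and use gothic letters for Lie algebras.

We need the following part of the Montgomery–Samelson–Borel list [Bes, 7.13].

**Theorem [MSB].** *Let $P\subset SO(W)$ be compact, connected and transitive on the unit sphere.*

1. *If $W$ is complex and $P$ contains the unit scalars in its center, then $P$ is $U(m)$ acting on $\mathbb C^m$ or $Sp(m)\cdot U(1)$ acting on $\mathbb H^m$.*
2. *If $\dim W=2k+1\ge3$, then $P=SO(2k+1)$, or $k=3$ and $P=G_2$. The roots of the stabilizer of a unit vector are the long roots of $P$ (there are none if $k=1$).*

*In both cases, if $\dim W>2$, the semisimple part of $P$ is simple and transitive on the sphere.*

**Lemma 2.1.** *The group $Z$ is a circle. If it fixes a point $x$, then it acts on the normal space $W$ to $Gx$ as the group of unit scalars of a $G_x$-invariant complex structure.*

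*Proof.* Being central, $Z$ fixes $Gx$ pointwise, so it acts faithfully on $W$. Hence $\dim W\ge2$. Since $G_x$ is transitive on the unit sphere of $W$, its commutant is a division algebra. The commutative subalgebra generated by $Z$ is therefore $\mathbb C$. As $Z$ fixes $p$, both claims follow. ∎

We identify $Z$ with $U(1)$ and choose these complex structures so that $z\in Z$ acts as multiplication by $z$. Put $B=Gp$. Choose a unit eigenvector $v\in V$ of $T$, with character $\lambda$, and let $\gamma(t)=\exp_p(tv)$. Then
$$Z\cap K=1,\qquad T=T_0\times Z,\qquad\text{where } T_0=\ker\lambda=T\cap K .$$

Let $\Delta$ be the root system of $G$, and let $\mathfrak g_\alpha\subset\mathfrak g$ be the real root plane of $\pm\alpha$. Roots are trivial on $Z$. So *the root planes are nontrivial, irreducible and pairwise inequivalent as $T_0$-modules.* The stabilizer $P$ of any point of $\gamma$ contains $T_0$. Hence $\mathfrak p$ is the sum of $\mathfrak p\cap\mathfrak t$ and certain root planes, whose roots form a set $\Delta_P$. Moreover $\mathfrak p\cap\mathfrak t$ equals $\mathfrak t$ if $Z\subset P$, and $\mathfrak t_0$ otherwise.

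Let $H''$ be the stabilizer of $\gamma(2L)\in B$. It is conjugate to $H$.

**Lemma 2.2.** *The stabilizers along $\gamma$ are $K,H,H',H''$. If $Z\subset H'$, then $H''=H$. If $Z\not\subset H'$, then $\dim V'$ is odd.*

*Proof.* If $Z$ fixes $\gamma(s)$, the element $-1\in Z$ maps $\gamma(s+t)$ to $\gamma(s-t)$. It is central, so these two points have the same stabilizer. Taking $s=0$ and $s=2L$ shows that every stabilizer along $\gamma$ already occurs on $[0,2L]$. Taking $s=L$ gives the second claim. If $Z\not\subset H'$, then $\mathfrak h'/\mathfrak k$ is a sum of root planes, so the sphere $H'/K$ has even dimension. ∎

Thus Theorem [MSB] applies to the identity components of $H,H',H''$ acting on their normal spaces, unless the normal space is a line.

**Lemma 2.3.** *Let $P$ be a stabilizer along $\gamma$ and let $\alpha\in\Delta_P$. If $Z\subset P$ and $\alpha\notin\Delta_K$, then $\langle\lambda,\alpha^\vee\rangle=\pm1$. Otherwise $\langle\lambda,\alpha^\vee\rangle=0$. In particular,*
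$$Z\not\subset H'\quad\Longrightarrow\quad\Delta_H\cap\Delta_{H'}=\Delta_{H''}\cap\Delta_{H'}=\Delta_K. \tag{2.1}$$

*Proof.* The line $[\mathfrak g_\alpha,\mathfrak g_\alpha]\subset\mathfrak t$ is the direction of the coroot. If $\alpha\in\Delta_K$ or $Z\not\subset P$, it lies in $\mathfrak t_0$, where $\lambda$ vanishes.

In the remaining case, Theorem [MSB](1) shows that the copy of $\mathfrak{su}(2)$ generated by $\mathfrak g_\alpha$ acts on the normal space as a sum of trivial and two dimensional complex representations. The normal vector $\dot\gamma$ has weight $\lambda$, because $T_0$ fixes it and $Z$ acts by scalars. It is not annihilated by this $\mathfrak{su}(2)$, because $\alpha\notin\Delta_K$. Hence $\langle\lambda,\alpha^\vee\rangle=\pm1$. ∎

A nonzero weight $\omega$ of an irreducible root system is *minuscule* if $\langle\omega,\alpha^\vee\rangle\in\{0,\pm1\}$ for every root $\alpha$. The dominant minuscule weights are the fundamental weights in Table 1 [Bou, §7, no. 3]. The last column is obtained by deleting the corresponding node of the Dynkin diagram.

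| root system | $\omega$ | roots orthogonal to $\omega$ |
|---|---|---|
| $\mathsf A_r$ | $\omega_j,\ 1\le j\le r$ | $\mathsf A_{j-1}+\mathsf A_{r-j}$ |
| $\mathsf B_r,\ r\ge3$ | $\omega_r$ | $\mathsf A_{r-1}$ |
| $\mathsf C_r,\ r\ge2$ | $\omega_1$ | $\mathsf C_{r-1}$ |
| $\mathsf D_r,\ r\ge4$ | $\omega_1$ | $\mathsf D_{r-1}$ |
| $\mathsf D_r,\ r\ge4$ | $\omega_{r-1},\ \omega_r$ | $\mathsf A_{r-1}$ |
| $\mathsf E_6$ | $\omega_1,\ \omega_6$ | $\mathsf D_5$ |
| $\mathsf E_7$ | $\omega_7$ | $\mathsf E_6$ |

*Table 1*

## 3. Positively curved manifolds

**Theorem 3.1.** *Let $M^{2n}$ be a compact connected Riemannian manifold of positive sectional curvature. Let a compact connected non semisimple Lie group $G$ act on $M$ isometrically, almost effectively and with cohomogeneity one. Then:*

1. *the center of $G$ is one dimensional;*
2. *$M$ is equivariantly diffeomorphic to a compact rank one symmetric space with an isometric action, and the Cayley plane occurs only with the action of $Sp(3)\cdot U(1)\subset F_4$;*
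3. *the semisimple part of $G$ has cohomogeneity one, except for the actions of $U(1)\times SO(2n-1)$ and, when $n=4$, of $U(1)\times G_2$, on $S^{2n}\subset\mathbb C\oplus\mathbb R^{2n-1}$ and on $\mathbb{RP}^{2n}$.*

We divide $G$ by the finite kernel of the action. By Berger's theorem [Be], every Killing field on $M$ has a zero, so a maximal torus has a fixed point. Therefore §2 applies, and Lemma 2.1 gives (1). Curvature is used only once more.

**Lemma 3.2.** $\Delta=\Delta_H\cup\Delta_{H'}\cup\Delta_{H''}$.

*Proof.* Suppose $\alpha$ lies in none of the three sets. Let $X$ be the Killing field of a nonzero element of $\mathfrak g_\alpha$. By Lemma 2.2, $f(t)=|X(\gamma(t))|$ is positive on all of $\mathbb R$.

At a principal point of $\gamma$, the plane $\mathfrak g_\alpha$ is an irreducible isotypic component of the tangent space $\mathfrak g/\mathfrak k$ to the orbit, viewed as a $T_0$-module. The shape operator is symmetric and commutes with $T_0$, so it is a scalar on this plane. Thus $\nabla_{\dot\gamma}X$ is a multiple of $X$, and by continuity this holds for all $t$.

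Hence $X=fE$ along $\gamma$, with $E$ a parallel unit field orthogonal to $\dot\gamma$. The Jacobi equation gives $f''=-\sec(\dot\gamma,E)\,f<0$. But no positive function on $\mathbb R$ is strictly concave. ∎

We distinguish three cases. Note that a normal subgroup of $G$ has a fixed point exactly when it lies in $H$ or in $H'$.

**Lemma 3.3.** *If $G$ has a fixed point, then $M$ is equivariantly diffeomorphic to $S^{2n}$, $\mathbb{RP}^{2n}$, $\mathbb{CP}^n$ or $\mathbb{HP}^{n/2}$ with a linear action.*

*Proof.* Take $p$ to be the fixed point. Then $G=H$ is $U(n)$, or $Sp(m)\cdot U(1)$ with $n=2m\ge4$, acting on $V=T_pM$. The group $K$ is connected, and its fixed space in $V$ is $\mathbb Cv$.

If $Z\not\subset H'$, then (2.1) gives $\mathfrak h'=\mathfrak k$, so $H'/K=S^0$. An element $h\in H'\setminus K$ normalizes $K$, so it preserves $\mathbb Cv$. Since $h^2\in K$, we get $hv=-v$. Thus $H'$ is the stabilizer of the real line through $v$.

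If $Z\subset H'$, then $H'$ is connected and contains $KZ$, the stabilizer of $\mathbb Cv$. For $U(n)$, the $KZ$-module $\mathfrak g/(\mathfrak k+\mathfrak z)$ is irreducible or zero. For $Sp(m)\cdot U(1)$, it has two irreducible summands, of dimensions $2$ and $4m-4$, and the second generates $\mathfrak{sp}(m)$. So $H'$ is $G$, or the stabilizer of the complex or quaternionic line through $v$.

These are the triples of $G$ acting on the unit sphere of $V\oplus\mathbb R$ and on the projective spaces of $V\oplus\mathbb F$, for $\mathbb F=\mathbb R,\mathbb C,\mathbb H$. ∎

**Lemma 3.4.** *If $G$ has no fixed point but each simple factor has one, then $M$ is equivariantly diffeomorphic to $S^{2n}$, $\mathbb{RP}^{2n}$ or $\mathbb{CP}^n$ with a linear action.*

*Proof.* Let $N$ be the product of $Z$ and the simple factors contained in $H$. Let $N'\subset H'$ be the product of the other simple factors. It is nontrivial, since $H\ne G$. Being normal, $N$ fixes $B$ pointwise and so acts faithfully on $V$. Likewise $N'$ acts faithfully on $V'$.

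By Theorem [MSB], $N'$ is transitive on the unit sphere of $V'$, and $N$ is transitive on that of $V$ if $N\ne Z$. If $N=Z$, then $\Delta=\Delta_{H'}$, and $Z\not\subset H'$ because $H'\ne G$. Then (2.1) gives $\Delta_H=\Delta_K$, so $\dim V=2$ and $N$ is again transitive.

Put $F=Z\cap H'$. If $F\neq Z$, then $\dim V'$ is odd, so $F$ acts on $V'$ by $\pm1$ by Schur's lemma. Since $F\cap K=1$, we then have $F\subset\{\pm1\}$. In every case $f\in F$ acts on $V'$ as the scalar $f$. Let $\bar M$ be the quotient of the unit sphere of $V\oplus V'$ by the action
$$f\cdot(x,y)=(fx,f^{-1}y).$$
It is a sphere, or a real or complex projective space.

The group $N\times N'$ acts with cohomogeneity one on both $M$ and $\bar M$. We compare its triples along $\gamma$ and along $t\mapsto[\sin t\;v,\ \cos t\;v']$, where $v'=\dot\gamma(L)$. In each manifold the two non principal stabilizers are the products of the principal one with $N$ and with $N'$, because these groups are transitive on the normal spheres. So it suffices to show that the principal stabilizers agree. That is, for $a\in N$ and $b\in N'$,
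$$ab\in K\iff av=fv\ \text{ and }\ bv'=f^{-1}v'\ \text{ for some } f\in F. \tag{3.1}$$

Suppose first that $av=fv$ with $f\in F$. Then $f^{-1}a\in K\cap N$ fixes $v'$ and commutes with $N'$, so it is trivial on $V'$. Thus $a$ acts on $V'$ as $f$, and $ab\in K$ if and only if $bv'=f^{-1}v'$.

It remains to see that $ab\in K$ implies $av\in Fv$. If $ab\in K$, then $b\in H$ and $a\in H'$. On $V$, the element $b$ is complex linear and commutes with the irreducible group $N$. So it is a scalar $f^{-1}$ with $f\in Z$. Hence $av=fv$, and $f\in aK\subset H'$. This proves (3.1). ∎

**Lemma 3.5.** *If some simple factor of $G$ has no fixed point, then $M$ is equivariantly diffeomorphic to $\mathbb{HP}^r$, $r\ge2$, with the action of $U(r+1)$, or to the Cayley plane with the action of $Sp(3)\cdot U(1)$.*

*Proof.* Let $\mathfrak a$ be the Lie algebra of this factor. It is contained in none of $\mathfrak h,\mathfrak h',\mathfrak h''$.

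*Step 1: $Z\not\subset H'$, $\dim V'\ge3$ and $\mathfrak g=\mathfrak a\oplus\mathfrak z$.*

No two of these three subalgebras together contain all the root planes of $\mathfrak a$. Indeed, suppose $\mathfrak p$ and $\mathfrak q$ do. Let $\mathfrak m\subset\mathfrak q$ be the sum of the root planes of $\mathfrak a$ not in $\mathfrak p$. It is nonzero, since the root planes generate $\mathfrak a$. It is also an invariant complement in $\mathfrak a$ to the subalgebra $(\mathfrak p+\mathfrak t)\cap\mathfrak a$. So the subalgebra generated by $\mathfrak m$ is a nonzero ideal of $\mathfrak a$. This gives $\mathfrak a\subset\mathfrak q$, a contradiction.

By Lemma 3.2, it follows that $H''\ne H$, whence $Z\not\subset H'$. It also follows that each $\mathfrak p\in\{\mathfrak h,\mathfrak h',\mathfrak h''\}$ contains a root plane of $\mathfrak a$ not in $\mathfrak k$. In particular $\dim V'\ge3$.

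By Theorem [MSB], exactly one simple ideal of $\mathfrak p$ acts nontrivially on the normal space. This ideal contains all the root planes of $\mathfrak p$ that are not in $\mathfrak k$. It meets $\mathfrak a$, so it lies in $\mathfrak a$. By Lemma 3.2, every other simple ideal of $\mathfrak g$ then lies in $\mathfrak k$. Since the action is effective, there is no such ideal.

*Step 2: the Lie algebras of the triple.*

By Lemmas 2.3 and 3.2, the restriction of $\lambda$ to $\mathfrak t\cap\mathfrak a$ is minuscule, and $\Delta_{H'}$ is the set of roots orthogonal to it. By Theorem [MSB](2), $\Delta_{H'}$ has a component of type $\mathsf B_k$ or $\mathsf G_2$, where $\mathsf B_1=\mathsf A_1=\mathsf C_1$ and $\mathsf B_2=\mathsf C_2$. Moreover $\Delta_K$ is obtained by removing the short roots of this component (both roots, if $k=1$). Up to an automorphism of $\mathfrak a$, Table 1 leaves three possibilities.

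| | $\mathfrak a$ | $\lambda$ | $\Delta_{H'}\setminus\Delta_K$ | $\Delta_K$ |
|---|---|---|---|---|
| (a) | $\mathfrak{su}(r+1),\ r\ge2$ | $e_1+e_2$ | $\pm(e_1-e_2)$ | $e_i-e_j,\ \ i,j\ge3$ |
| (b) | $\mathfrak{sp}(3)$ | $e_1$ | $\pm e_2\pm e_3$ | $\pm2e_2,\ \pm2e_3$ |
| (c) | $\mathfrak{sp}(2)$ | $e_1$ | $\pm2e_2$ | none |

The subalgebras $\mathfrak h$ and $\mathfrak h''$ contain $\mathfrak k+\mathfrak t$. Together they contain all the root planes not in $\mathfrak h'$. By (2.1), neither has a root in $\Delta_{H'}\setminus\Delta_K$.

In case (c), one of them contains two of the three planes of $2e_1$, $e_1+e_2$, $e_1-e_2$. Any two of these generate $\mathfrak{sp}(2)$, so (c) is impossible.

In the other cases, consider the irreducible $(\mathfrak k+\mathfrak t)$-modules $\mathfrak m_1$ and $\mathfrak m_2$ with the following roots:

- in (a), $\pm(e_1-e_j)$ and $\pm(e_2-e_j)$ respectively, for $j\ge3$;
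- in (b), $\pm e_1\pm e_2$ and $\pm e_1\pm e_3$ respectively.

The bracket $[\mathfrak m_1,\mathfrak m_2]$ contains the root planes of $\Delta_{H'}\setminus\Delta_K$. So each of $\mathfrak h,\mathfrak h''$ contains exactly one of the two modules. After exchanging two indices, we may assume $\mathfrak m_1\subset\mathfrak h$. In (b), the only remaining root plane is that of $2e_1$, and it lies in $[\mathfrak m_1,\mathfrak m_1]$. Hence
$$\mathfrak h=\mathfrak s(\mathfrak u(1)\oplus\mathfrak u(r))\oplus\mathfrak z\quad\text{in (a)},\qquad \mathfrak h=\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)\oplus\mathfrak z\quad\text{in (b)}.$$
The character $\lambda$ is the identity on $Z=U(1)$, so $\mathfrak t_0$ is determined as well. Therefore $\mathfrak a$ determines $(\mathfrak h,\mathfrak k,\mathfrak h')$ up to an automorphism.

*Step 3: identification of $M$.*

Pull the action back to $SU(r+1)\times Z$ or $Sp(3)\times Z$. There the connected subgroup with Lie algebra $\mathfrak h$ is its own normalizer, so $H$ is connected. The sphere $H/K$ has dimension $2r-1\ge3$ or $7$, so $K$ is connected. Then $H'$ is connected too. Thus, for each $\mathfrak a$, at most one action satisfies the hypothesis of the lemma, up to equivariant diffeomorphism and automorphisms of the group.

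It remains to exhibit one such action for each $\mathfrak a$.

The group $U(r+1)$ acts on $\mathbb{HP}^r$ with the orbit $\mathbb{CP}^r$, and the subgroup $SU(r)$ of the stabilizer is transitive on the normal sphere. For $r\ge2$, the group $SU(r+1)$ preserves no quaternionic line, so it has no fixed point.

The group $Sp(3)\cdot U(1)\subset Sp(3)\cdot Sp(1)\subset F_4$ acts on the Cayley plane with the orbit $\mathbb{HP}^2$, and $Sp(2)$ acts on the normal space $\mathbb H^2$ by its standard representation (cf. [Iw]). The group $Sp(3)$ has no fixed point, since $\mathfrak{sp}(3)$ does not embed in $\mathfrak{so}(9)$.

Both actions have cohomogeneity one and preserve the standard positively curved metrics, so they satisfy the hypothesis. ∎

*End of the proof of Theorem 3.1.* Lemmas 3.3–3.5 prove (2).

The semisimple part of $G$ has codimension one, so it is transitive on $G/K$ unless $\mathfrak k\subset[\mathfrak g,\mathfrak g]$. Suppose this inclusion holds. Then $\mathfrak t_0=\mathfrak t\cap[\mathfrak g,\mathfrak g]$ by dimension, so $\lambda$ vanishes on all coroots. Lemma 2.3 gives $\Delta_H=\Delta_K$, that is, $\dim V=2$.

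This excludes the case of Lemma 3.5. In the case of Lemma 3.3 it means that $G=U(1)$ acts on $S^2$ or $\mathbb{RP}^2$. In the case of Lemma 3.4 it forces $N=Z$, and we saw that then $Z\not\subset H'$. So $F\subset\{\pm1\}$, and $N'$ is $SO(2n-1)$ or $G_2$ acting on $V'=\mathbb R^{2n-1}$.

These are the actions listed in (3). In each of them the semisimple part has cohomogeneity two. ∎

## References

[AA] A. V. Alekseevsky, D. V. Alekseevsky, *G-manifolds with one dimensional orbit space*, Adv. Soviet Math. 8 (1992), 1–31.

[AP] D. V. Alekseevsky, F. Podestà, *Compact cohomogeneity one Riemannian manifolds of positive Euler characteristic and quaternionic Kähler manifolds*, in Geometry, Topology and Physics (Campinas, 1996), de Gruyter, 1997.

[Be] M. Berger, *Trois remarques sur les variétés riemanniennes à courbure positive*, C. R. Acad. Sci. Paris 263 (1966), 76–78.

[Bes] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

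[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitre VIII, Hermann, 1975.

[GS] K. Grove, C. Searle, *Differential topological restrictions by curvature and symmetry*, J. Differential Geom. 47 (1997), 530–559.

[GWZ] K. Grove, B. Wilking, W. Ziller, *Positively curved cohomogeneity one manifolds and 3-Sasakian geometry*, J. Differential Geom. 78 (2008), 33–111.

[Iw] K. Iwata, *Compact transformation groups on rational cohomology Cayley projective planes*, Tôhoku Math. J. 33 (1981), 429–442.

[PV] F. Podestà, L. Verdiani, *Totally geodesic orbits of isometries*, arXiv:dg-ga/9711012.

[V1] L. Verdiani, *Cohomogeneity one Riemannian manifolds of even dimension with strictly positive sectional curvature, I*, Math. Z. 241 (2002), 329–339.

[V2] L. Verdiani, *Cohomogeneity one manifolds of even dimension with strictly positive sectional curvature*, J. Differential Geom. 68 (2004), 31–72.

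[Wa] N. Wallach, *Compact homogeneous Riemannian manifolds with strictly positive curvature*, Ann. of Math. 96 (1972), 277–295.

[Wi] B. Wilking, *Positively curved manifolds with symmetry*, Ann. of Math. 163 (2006), 607–668.

[Wu] D. Wulle, *Cohomogeneity one manifolds with quasipositive curvature*, arXiv:2204.11652.
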